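\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\cH}{\widetilde{\mathcal H}}
\newcommand{\Hc}{\mathcal H^1_\infty}
\newcommand{\Cf}{\mathcal C_f}
\newcommand{\Mx}{\mathcal M}
\DeclareMathOperator{\Mod}{Mod}
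\DeclareMathOperator{\AM}{AM}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}

\begin{document}
\title[Optimal distortion conditions]{Optimal distortion conditions for Sobolev\\ and BV mappings in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30L10, 46E36, 26B30}
\keywords{Quasiconformal mapping, Newton-Sobolev mapping, mapping of bounded variation, generalized distortion number, covering lemma}

\begin{abstract}
Let $f$ be a mapping between Ahlfors $Q$-regular spaces, and let $1\le p\le Q$. We find the optimal integrability exponents in the metric criteria for $f\in N^{1,p}_{\loc}$, both for the lower distortion number $h_f$ and for Lahti's generalized distortion numbers. In particular, the known condition $h_f\in L^{pQ/(Q-p)}_{\loc}$ can be weakened to $h_f\in L_{\loc}^{p(Q-1)/(Q-p)}$. Our criteria, including one for BV regularity, involve only a sequence of scales at each point and need no Poincar\'e inequality.
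\end{abstract}
\maketitle

\section{Introduction}

Let $f\colon X\to Y$ be a mapping between metric measure spaces $(X,d,\mu)$ and $(Y,d_Y,\nu)$. Its distortion at the point $x$ and scale $r$ is $H_f(x,r):=L_f(x,r)/l_f(x,r)$, where
\[
L_f(x,r):=\sup_{d(y,x)\le r}d_Y(f(y),f(x)),\qquad l_f(x,r):=\inf_{d(y,x)\ge r}d_Y(f(y),f(x)).
\]
The upper and lower limits of $H_f(x,r)$ as $r\to0$ are denoted by $H_f(x)$ and $h_f(x)$. We ask how much control on these numbers is needed to make $f$ a Newton-Sobolev or BV mapping. For $Q>1$ and $1\le p\le Q$ we write
\[
\theta:=\frac{Q-1}{Q},\qquad p^*:=\frac{Qp}{Q-p}\quad(p^*:=\infty\text{ if }p=Q).
\]
The remaining notation is explained in Section \ref{sec:notation}.

The question goes back to Gehring \cite{Ge}, and the use of $h_f$ to Heinonen--Koskela \cite{HK}. For a homeomorphism between locally compact Ahlfors $Q$-regular spaces, Williams \cite[Corollary 1.3]{Wi}, improving on Balogh--Koskela--Rogovin \cite{BKR}, proved that $f\in N^{1,p}_{\loc}(X;Y)$ provided that
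\begin{itemize}
\item the set $\{h_f=\infty\}$ is $\sigma$-finite for $\mathcal H^{Q-p}$, and
\item $h_f\in L^{p^*}_{\loc}(X)$.
\end{itemize}
Lahti--Zhou \cite{LZ1,LZ2} extended this beyond Ahlfors regular spaces, with the same exponent $p^*$. The sharpness of the first condition is studied by Esmayli--Koskela--Nguyen \cite{EKN}. Regarding the second, more is known for the \emph{upper} distortion in $\R^n$: Koskela--Rogovin \cite{KR} showed that for $p=1$ it is enough to have $H_f\in L^1_{\loc}$, whereas $1^*=n/(n-1)$.

To treat discontinuous mappings and larger singular sets, Lahti \cite{La} (see also \cite{La0}, and \cite{LL} for a capacitary variant) normalized the Lipschitz and distortion numbers by a Radon measure $\kappa$. Given $M>0$, consider
\begin{equation}\label{eq:numbers}
\frac{L_f(x,r)}{r}\,\frac{\mu(B(x,Mr))}{\kappa(B(x,Mr))}
\qquad\text{and}\qquad
H_f(x,r)\left(\frac{\mu(B(x,Mr))}{\kappa(B(x,Mr))}\right)^{\theta}.
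\end{equation}
The upper limits as $r\to 0$ are Lahti's numbers $\Lip_f^{\kappa,M}(x)$ and $H_f^{\kappa,M}(x)$. We denote the lower limits by $\lip_f^{\kappa,M}(x)$ and $h_f^{\kappa,M}(x)$, and write $a$ in place of $\kappa$ if $d\kappa=a\,d\mu$. Let $\cH^p$ be the Hausdorff measure of codimension $p$. For a bounded injection between Ahlfors $Q$-regular spaces and $M\ge1$, \cite[Theorem 1.1]{La} gives $f\in\BV_{\loc}$ when $\Lip_f^{\kappa,M}\le1$ holds $\cH^1$-a.e.\ with $\kappa\ge\mu$. It gives $f\in N^{1,p}_{\loc}$ when $H_f^{a,M}\le 1$ holds $\cH^p$-a.e.\ with $1\le a\in L_{\loc}^{\theta p^*}$. The latter hypothesis again forces $H_f\le a^\theta\in L^{p^*}_{\loc}$ almost everywhere, and Lahti asks in \cite[Section 5]{La} whether the result can be sharpened.

We prove the following. More general versions are given in Theorems \ref{thm:Sobolev} and \ref{thm:BV}.

\begin{theorem}\label{thm:intro}
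Let $X$ and $Y$ be Ahlfors $Q$-regular with $Q>1$, let $1\le p\le Q$ and $0<M<1$, and let $f\colon X\to Y$ be locally bounded.
\begin{enumerate}
\item If $\kappa\ge\mu$ is a Radon measure and $\min\{\lip_f^{\kappa,M},h_f^{\kappa,M}\}\le1$ holds $\cH^1$-a.e., then $f\in\BV_{\loc}(X;Y)$.
\item If $1\le a\in L_{\loc}^{\theta p^*}(X)$, if $h_f^{a,M}<\infty$ holds $\cH^p$-a.e., and if $h_f$ has a majorant in $L_{\loc}^{\theta p^*}(X)$, then $f\in N^{1,p}_{\loc}(X;Y)$.
\item If $f$ is continuous, if $1\le a\in L_{\loc}^{\max\{1,\theta^2p^*\}}(X)$, and if $h_f^{a,M}\le1$ outside a set of $\sigma$-finite $\cH^p$-measure, then $f\in N^{1,p}_{\loc}(X;Y)$.
\end{enumerate}
\end{theorem}

The lower numbers with $M<1$ are dominated by the upper numbers with any $M\ge1$ (Lemma \ref{lem:compare}). Thus (1) and (2) contain Lahti's theorem, and (3) lowers his exponent by the factor $\theta$ for continuous mappings, as far as the local integrability of $a$ permits. For the ordinary distortion number we obtain the following improvement of Williams's result.

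\begin{theorem}\label{thm:classical}
Let $X$ and $Y$ be Ahlfors $Q$-regular with $Q>1$, let $1\le p\le Q$, and let $f\colon X\to Y$ be a homeomorphism onto its image. Suppose that $\{h_f=\infty\}$ is $\sigma$-finite for $\mathcal H^{Q-p}$, and that
\[
h_f\le h\quad\text{a.e.,}\qquad\text{where } h\in L_{\loc}^{p(Q-1)/(Q-p)}(X).
\]
Then $f\in N^{1,p}_{\loc}(X;Y)$. Moreover, the minimal $p$-weak upper gradient $g_f$ and the volume derivative $J_f$ satisfy
\begin{equation}\label{eq:pointwise}
g_f^Q\le C\,h^{Q-1}J_f\quad\text{a.e.,}
\end{equation}
where $C$ depends only on $Q$ and the regularity constants.
\end{theorem}

For $p=1$ the integrability condition is $h_f\in L^1_{\loc}$. Thus the theorem of Koskela--Rogovin holds for the lower distortion, and in all Ahlfors regular spaces.

These results are optimal. None of the exponents for $h_f$ and $a$ can be lowered, and for $1<p<Q$ continuity cannot be omitted from (3); see Examples \ref{ex:radial} and \ref{ex:jump}. Part (1) fails for every $M>1$, by Example \ref{ex:M}. Remark \ref{rem:M} records the borderline cases in $M$ that we leave open.

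The gain comes from the power $Q-1$ in \eqref{eq:pointwise}. The usual argument covers the domain by balls and compares $L_f(x,r)^Q$ with $l_f(x,r)^Q$, which costs $H_f(x,r)^Q$. We begin instead by covering the \emph{image} with balls of radius $l_f(x,r)$. The corresponding balls in the domain may overlap heavily, and we pass to $L_f(x,r)$ only where the overlap is large enough to pay for it. This is done in Proposition \ref{prop:key}.

\section{Notation and definitions}\label{sec:notation}

The measures $\mu$ and $\nu$ are Borel regular outer measures that are positive and finite on balls; in particular, $X$ and $Y$ are separable. Balls are open and come with a center and a radius, and $tB(x,r):=B(x,tr)$. The measure $\mu$ is \emph{doubling} if $\mu(2B)\le C_d\mu(B)$ for all balls $B$. A space $X$ with more than one point is \emph{Ahlfors $Q$-regular} if $\mu(B(x,r))$ is comparable to $r^Q$ for $x\in X$ and $0<r<2\diam X$. Our standing assumptions are these.

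\medskip
\emph{The measure $\mu$ is doubling, $X$ has no isolated points, and $1<Q<\infty$. Until the end of Section \ref{sec:main}, $\Om\subset X$ is a nonempty bounded open set and $f\colon\Om\to Y$ is a bounded mapping.}
\medskip

A Radon measure is a locally finite Borel regular outer measure. Measures on $\Om$ are extended to $X$ by zero. We use the $5r$-covering lemma, the differentiation of Radon measures with respect to $\mu$, and the approximation of finite measures by open and closed sets as in \cite[Chapter 3]{HKST}. The maximal function $\Mx\kappa(x):=\sup_{B\ni x}\kappa(B)/\mu(B)$ is of weak type $(1,1)$, and on functions it is bounded in $L^q$ for $1<q\le\infty$. The weak type estimate shows that $\Mx\kappa\in L^q(\Om)$ if $\kappa$ is finite and $0<q<1$.

The Hausdorff content $\Hc(A)$ is the infimum of $\sum_i\diam A_i$ over all countable covers of $A$. For $1\le p<\infty$ and $A\subset X$,
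\[
\cH^p(A):=\lim_{\delta\to0}\,\inf\Big\{\sum_i\frac{\mu(B(x_i,r_i))}{r_i^p}\colon A\subset\bigcup_iB(x_i,r_i),\ r_i\le\delta\Big\}.
\]
Borel sets are $\cH^p$-measurable. In an Ahlfors $Q$-regular space, $\cH^p$ is comparable to $\mathcal H^{Q-p}$ when $p\le Q$.

A \emph{curve} is a nonconstant rectifiable curve $\gamma\colon[0,\ell_\gamma]\to\Om$ parametrized by arc length; its image is also denoted by $\gamma$. We often use that
\begin{equation}\label{eq:cross}
\int_\gamma\chi_{B(x,(t+1)r)}\,ds\ge r\qquad\text{if $\ell_\gamma\ge r$ and $\gamma$ meets $B(x,tr)$.}
\end{equation}
The modulus $\Mod_p(\Gamma)$ is the infimum of $\int\rho^p\,d\mu$ over the Borel functions $\rho\ge0$ with $\int_\gamma\rho\,ds\ge1$ for all $\gamma\in\Gamma$. The phrase ``$p$-a.e.\ curve'' refers to this outer measure. The following facts are standard; see \cite[Chapters 2 and 5]{HKST}.
\begin{itemize}
\item A property of $p$-a.e.\ curve holds for all subcurves of $p$-a.e.\ curve. Since $\mu(\Om)<\infty$, it also holds for $q$-a.e.\ curve when $1\le q\le p$.
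\item Borel functions that agree a.e.\ have the same integral over $p$-a.e.\ curve.
\item (Mazur--Fuglede) If nonnegative Borel functions $\rho_j$ converge weakly in $L^p(\Om)$ to a Borel function $g\ge0$, then there are convex combinations $\widehat\rho_j$ of $\{\rho_i\colon i\ge j\}$ such that $\int_\gamma\widehat\rho_j\,ds\to\int_\gamma g\,ds$ for $p$-a.e.\ curve.
\end{itemize}

A Borel function $g\ge0$ is a \emph{$p$-weak upper gradient} of $f$ if $d_Y(f(\gamma(0)),f(\gamma(\ell_\gamma)))\le\int_\gamma g\,ds$ for $p$-a.e.\ curve. A bounded measurable $f$ belongs to $N^{1,p}(\Om;Y)$ if it has such a $g$ in $L^p(\Om)$.

For BV mappings we follow \cite{La} in using Martio's definition \cite{Ma}. The number $\AM(\Gamma)$ is the infimum of $\liminf_j\int\rho_j\,d\mu$ over the sequences of Borel functions $\rho_j\ge0$ with $\liminf_j\int_\gamma\rho_j\,ds\ge1$ for all $\gamma\in\Gamma$. Thus $\AM\le\Mod_1$. A bounded measurable $f$ belongs to $\BV(\Om;Y)$ if there is a bounded sequence $g_j\ge0$ in $L^1(\Om)$ such that
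\[
d_Y(f(\gamma(t_1)),f(\gamma(t_2)))\le\liminf_{j\to\infty}\int_{\gamma|_{[t_1,t_2]}}g_j\,ds
\]
for $\AM$-a.e.\ curve and a.e.\ $t_1<t_2$. The infimum of $\liminf_j\int_\Om g_j\,d\mu$ is $\Vert Df\Vert(\Om)$. A mapping is in a local class if it is in the corresponding class on some ball around each point.

In $L_f$ and $l_f$ we only use points $y\in\Om$, and $H_f(x,r):=\infty$ if $l_f(x,r)=0$. Both $L_f$ and $l_f$ are nondecreasing in $r$, and
\begin{equation}\label{eq:preimage}
f^{-1}\big(B(f(x),l_f(x,r))\big)\subset B(x,r).
\end{equation}
The oscillation $\omega_f(x):=\lim_{r\to0}\diam f(B(x,r))$ is upper semicontinuous, and $\Cf:=\{\omega_f=0\}$ is the set of continuity points. Put
\[
P_f:=\{x\in\Om\colon l_f(x,r)>0\text{ for all }r>0\},\qquad S_f:=\{x\in\Om\colon\inf_{r>0}l_f(x,r)>0\}.
\]
The set $S_f$ is countable, since $f$ maps it injectively to isolated points of $f(\Om)$. It is disjoint from $\Cf$, since $X$ has no isolated points.

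By \eqref{eq:preimage}, $f|_{P_f}$ is injective and has a continuous inverse. It therefore maps relatively Borel subsets of $P_f$ to relatively Borel subsets of $f(P_f)$, and
\[
\nu_f(F):=\nu(f(F\cap P_f)),\qquad F\subset\Om\text{ Borel},
\]
is a Borel measure of total mass at most $\nu(f(\Om))<\infty$. The \emph{volume derivative} $J_f$ is a Borel density of its absolutely continuous part with respect to $\mu$. If $f$ is a homeomorphism onto its image, then $P_f=\Om$.

Finally, fix $C_0\ge1$. We call $x\in\Om$ a \emph{regular point} if
\[
\mu(B(x,r))\le C_0r^Q\quad\text{and}\quad\nu(B(f(x),r))\ge C_0^{-1}r^Q\qquad\text{for all sufficiently small }r>0.
\]
Unless stated otherwise, $C$ denotes constants that depend only on $C_d$, $C_0$, $Q$, $p$, and the dilation parameters $M$ and $m$.

\section{Preliminaries}

We first compare our numbers with those of \cite{La}.

\begin{lemma}\label{lem:compare}
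If $\kappa\ge\mu$ is a Radon measure and $0<m<M$, then $\lip_f^{\kappa,m}\le\Lip_f^{\kappa,M}$ and $h_f^{\kappa,m}\le H_f^{\kappa,M}$ at every point.
\end{lemma}
\begin{proof}
For small $r$ we have $\phi(r):=\kappa(B(x,r))/\mu(B(x,r))\in[1,\infty)$. If the lower limit of $\phi(Mr)/\phi(mr)$ as $r\to0$ were greater than $1$, then $\phi((m/M)^jr_0)\to0$ for small $r_0$, which is impossible. So this ratio has a limit at most $1$ along some sequence $r\to0$. Evaluate \eqref{eq:numbers} along that sequence.
\end{proof}

As in \cite{Wi,LZ2}, we estimate the image of the part of a curve that lies in a given set.

\begin{definition}
Let $A\subset\Om$ be any set, and let $\rho\ge0$ be a Borel function. Consider the inequality
\[
\Hc(f(\gamma\cap A))\le\int_\gamma\rho\,ds.
\]
We call $\rho$ \emph{$\delta$-admissible} for $A$ if this holds for every curve with $\ell_\gamma\ge\delta$, and a \emph{$p$-length gradient} on $A$ if it holds for $p$-a.e.\ curve. The set $A$ is \emph{$p$-negligible} if $0$ is a $p$-length gradient on $A$.
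\end{definition}

If $\rho_i$ has one of the first two properties for $A_i$, $i\in\N$, then $\sum_i\rho_i$ has it for $\bigcup_iA_i$. The next lemma links these notions to upper gradients.

\begin{lemma}\label{lem:curve}
Every curve $\gamma$ satisfies
\[
d_Y(f(\gamma(0)),f(\gamma(\ell_\gamma)))\le\Hc(f(\gamma\cap\Cf))+\sum_{x\in\gamma}\omega_f(x).
\]
\end{lemma}
\begin{proof}
We may assume that the sum is finite, so that $\gamma\setminus\Cf$ is countable. Let $u:=d_Y(f(\cdot),f(\gamma(0)))$ and $b:=u(\gamma(\ell_\gamma))$. Let $u_*\le u\le u^*$ be the lower and upper semicontinuous envelopes of $u$. Then $u^*-u_*\le\omega_f$. For $0<t<b$ the open sets $\{u^*<t\}$ and $\{u_*>t\}$ are disjoint, and neither contains $\gamma$. By connectedness they do not cover $\gamma$. Hence $(0,b)$ is covered by $u(\gamma\cap\Cf)$ and the intervals $[u_*(x),u^*(x)]$, $x\in\gamma\setminus\Cf$. The claim follows, since $u(\gamma\cap\Cf)$ is a $1$-Lipschitz image of $f(\gamma\cap\Cf)$.
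\end{proof}

\begin{lemma}\label{lem:limit}
Let $A\subset\Om$ and $1\le p<\infty$.
\begin{enumerate}
\item If for all $\delta,\eps>0$ there is a $\delta$-admissible $\rho$ for $A$ with $\int\rho^p\,d\mu\le\eps$, then $A$ is $p$-negligible.
\item Let $p>1$, let $F$ be a Borel set with $A\subset F\subset\Om$, and let $0\le c<\infty$. Suppose that for every $\delta>0$ and every open $U$ with $F\subset U\subset\Om$ there is a $\delta$-admissible $\rho$ for $A$ that vanishes outside $U$ and satisfies $\int\rho^p\,d\mu\le c+\delta$. Then there is a $p$-length gradient $g$ on $A$ that vanishes outside $F$ and satisfies $\int g^p\,d\mu\le c$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The curves with $\ell_\gamma\ge\delta$ and $\Hc(f(\gamma\cap A))\ge\delta$ have $p$-modulus at most $\eps\delta^{-p}$ for every $\eps$, hence zero. Take the union over $\delta=1/j$.

(2) Take $\delta=1/j$ and decreasing open sets $U_j\supset F$ with $\mu(U_j\setminus F)\to0$. A subsequence of the resulting functions converges weakly in $L^p$ to some $g$, which vanishes a.e.\ outside $F$ and satisfies $\int g^p\,d\mu\le c$. Apply Mazur--Fuglede.
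\end{proof}

The next lemma is essentially known; compare \cite[Lemma 3.5]{BKR}, \cite[Lemma 5.2]{LZ1}, and \cite[Section 3]{La}.

\begin{lemma}\label{lem:exceptional}
Let $1\le p<\infty$, and let $E\subset\Om$ have $\sigma$-finite $\cH^p$-measure. Then $\mu(E)=0$ and $E\cap\Cf$ is $p$-negligible. If $p>1$ or $\cH^p(E)=0$, then $p$-a.e.\ curve avoids $E$.
\end{lemma}
\begin{proof}
We may assume $\cH^p(E)<\infty$. For $j\in\N$, cover $E$ by balls $B_i$ of radii $r_i\le1/j$ with $\sum_i\mu(B_i)r_i^{-p}\le\cH^p(E)+1/j$, and put $\rho_j:=\sup_ir_i^{-1}\chi_{2B_i}$. Then $\int\rho_j^p\,d\mu\le C_d(\cH^p(E)+1/j)$ and $\mu(\{\rho_j>0\})\to0$. Hence $\mu(E)=0$, and if $p>1$ or $\cH^p(E)=0$, then $\rho_j\to0$ weakly in $L^p$. By \eqref{eq:cross}, a curve meeting $E$ has $\int_\gamma\rho_j\,ds\ge1$ for large $j$. Now Mazur--Fuglede gives the last claim.

It remains to prove negligibility when $p=1$ and $E\subset\Cf$. Fix $\delta,\eps>0$. The open sets
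\[
O_k:=\{x\in\Om\colon\diam f(B(x,r)\cap\Om)<\eps\text{ for some }r>1/k\},\qquad O_0:=\emptyset,
\]
increase and cover $E$. The sets $E_k:=E\cap O_k\setminus O_{k-1}$ thus satisfy $\sum_k\cH^1(E_k)=\cH^1(E)$. Cover each $E_k$ by balls $B_{k,i}$ that meet $E_k$ and have radii $r_{k,i}\le\min\{\delta,1/(2k)\}$, in such a way that $\sum_{k,i}\mu(B_{k,i})/r_{k,i}\le\cH^1(E)+1$. Then $\diam f(B_{k,i}\cap\Om)<\eps$. Hence $\eps\sum_{k,i}r_{k,i}^{-1}\chi_{2B_{k,i}}$ is $\delta$-admissible for $E$, and its integral is at most $C_d\eps(\cH^1(E)+1)$. Apply Lemma \ref{lem:limit}(1).
\end{proof}

Discontinuities will be controlled by two densities. Given $1\le p<Q$ and a finite Radon measure $\kappa$ on $\Om$, let
\[
\Theta^p_\kappa(x):=\limsup_{r\to0}r^p\frac{\kappa(B(x,r))}{\mu(B(x,r))},\qquad
\Theta^p_f(x):=\limsup_{r\to0}r^{p-Q}l_f(x,r)^Q,
\]
except that $\Theta_f^p(x):=0$ if $x$ is not a regular point.

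\begin{lemma}\label{lem:density}
For every Borel set $F\subset\Om$ and every $t>0$,
\[
t\,\cH^p(F\cap\{\Theta^p_\kappa>t\})\le C\kappa(F),\qquad t\,\cH^p(F\cap\{\Theta^p_f>t\})\le C\nu_f(F).
\]
In particular, $\Theta_f^p<\infty$ holds $\cH^p$-a.e. If $\kappa\ll\mu$, then $\Theta_\kappa^p=0$ holds $\cH^p$-a.e.
\end{lemma}
\begin{proof}
Let $U\supset F$ be open and $\delta>0$. Every point of $F\cap\{\Theta_\kappa^p>t\}$ is the center of a ball $B\subset U$ of radius $r<\delta$ with $t\mu(B)r^{-p}\le\kappa(B)$. The $5r$-covering lemma and doubling give a cover by balls $5B_i$ with $t\sum_i\mu(5B_i)(5r_i)^{-p}\le C\kappa(U)$. This proves the first inequality.

A countable set of regular points is $\cH^p$-null, because $p<Q$. So for the second inequality it is enough to consider $A:=F\cap\{\Theta_f^p>t\}\setminus S_f$, which lies in $P_f$. Let $V\supset f(A)$ be open. Each $x\in A$ has a radius $r<\delta$ such that, with $l:=l_f(x,r)$, we have $B(f(x),l)\subset V$ and
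\[
t\mu(B(x,r))r^{-p}\le C_0\,l^Q\le2^QC_0^2\,\nu(B(f(x),l/2)).
\]
If two such balls $B(x,r)$ and $B(x',r')$ are disjoint, then $d_Y(f(x),f(x'))\ge\max\{l,l'\}$, so $B(f(x),l/2)$ and $B(f(x'),l'/2)$ are disjoint. The same covering argument now gives $t\cH^p(A)\le C\nu(V)$. Take the infimum over $V$.

For the last claim, note that $\Theta_\kappa^p=0$ wherever $\Mx\kappa<\infty$. We can therefore apply the first inequality to a $\mu$-null Borel set $F\supset\{\Theta^p_\kappa>0\}$.
\end{proof}

We need the following form of Bojarski's lemma \cite{Bo}.

\begin{lemma}\label{lem:Bojarski}
Let $1\le p<\infty$. Let $B_i$ be countably many balls, let $E_i\subset B_i$ be measurable sets with $\mu(B_i)\le c\mu(E_i)$, and let $a_i\ge0$. Then
\[
\Big\Vert\sum_ia_i\chi_{B_i}\Big\Vert_{L^p(X)}\le C(C_d,p)\,c\,\Big\Vert\sum_ia_i\chi_{E_i}\Big\Vert_{L^p(X)}.
\]
\end{lemma}
\begin{proof}
For $0\le w\in L^{p/(p-1)}(X)$ we have $\int_{B_i}w\,d\mu\le c\int_{E_i}\Mx w\,d\mu$. Multiply by $a_i$, sum, and use H\"older's inequality, the maximal theorem, and duality.
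\end{proof}

In the last lemma it matters that the conclusion concerns the whole union of the balls and not only their centers. The merging of nearby balls in the proof is in the spirit of the covering lemmas of \cite{BKR} and of Ntalampekos \cite{Nt}.

\begin{lemma}\label{lem:cover}
Let $1\le p<\infty$, $0<m<1$, and $\delta>0$. Let $U\subset\Om$ be open, and let $\kappa$ be a finite Radon measure on $\Om$. Let $\mathcal B$ be a family of balls $B$, of radii $r_B\le\delta$, such that $6B\subset U$ and
\[
\left(\frac{\diam f(B)}{r_B}\right)^p\mu(B)\le\kappa(mB).
\]
Then $\bigcup_{B\in\mathcal B}B$ has a $\delta$-admissible function $\rho$ that vanishes outside $U$ and satisfies $\int\rho^p\,d\mu\le C\kappa(U)$, where $C=C(C_d,p,m)$.
\end{lemma}
\begin{proof}
Say that $B$ has generation $k\in\Z$ if $2^{-k-1}<r_B\le2^{-k}$. Discard every ball that is contained in a ball of $\mathcal B$ of an earlier generation. The generations are bounded below, so the union does not change.

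Let $Z_k\subset X$ be a maximal set with mutual distances at least $2^{-k-1}$. Every ball of generation $k$ contains a point of $Z_k$. For $z\in Z_k$, let $W_{k,z}$ be the union of the remaining balls of generation $k$ that contain $z$; we ignore the pairs $(k,z)$ for which there are none. Since these balls have a common point and $f$ is bounded, one of them, say $B_{k,z}$ of radius $r_{k,z}$, satisfies
\[
\diam f(W_{k,z})\le4\diam f(B_{k,z}).
\]
Also $W_{k,z}\subset5B_{k,z}$. By \eqref{eq:cross}, the function
\[
\rho:=4\sum_{k,z}\frac{\diam f(B_{k,z})}{r_{k,z}}\chi_{6B_{k,z}}
\]
is $\delta$-admissible for $\bigcup_{k,z}W_{k,z}=\bigcup_{B\in\mathcal B}B$.

We claim that the balls $mB_{k,z}$ have bounded overlap. If $y\in B_{k,z}$, then $d(y,z)<2^{1-k}$, and for fixed $y$ and $k$ doubling allows only boundedly many such $z$. Suppose next that $y\in mB\cap mB'$, where $B$ and $B'$ are remaining balls and $B$ is of an earlier generation. Since $B'\not\subset B$, we have $r_B\le mr_B+2r_{B'}$. Thus $(1-m)r_B/2\le r_{B'}\le r_B$, and only boundedly many generations occur at $y$. This proves the claim. Together with Lemma \ref{lem:Bojarski}, it gives
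\[
\int\rho^p\,d\mu\le C\sum_{k,z}\left(\frac{\diam f(B_{k,z})}{r_{k,z}}\right)^p\mu(mB_{k,z})\le C\sum_{k,z}\kappa(mB_{k,z})\le C\kappa(U).\qedhere
\]
\end{proof}

\section{Main theorems}\label{sec:main}

For $1\le p<\infty$, define
\[
K_p(x,r):=\left(\frac{L_f(x,r)}{r}\right)^{p-1}\frac{l_f(x,r)}{r}\,\frac{\mu(B(x,r))}{\nu\big(B(f(x),l_f(x,r)/5)\big)},\qquad k_p(x):=\liminf_{r\to0}K_p(x,r),
\]
where $K_p(x,r):=\infty$ if $l_f(x,r)=0$. Only $p-1$ factors $L_f$ appear here, and this is the source of the improved exponents. If $x\in\Cf\cap P_f$, then $L_f(x,r)$ and $l_f(x,r)$ are positive and tend to $0$ with $r$. If $x$ is also regular, then for small $r$
\begin{equation}\label{eq:K and H}
K_p(x,r)\le5^QC_0^2\,H_f(x,r)^{Q-1}\left(\frac{L_f(x,r)}{r}\right)^{p-Q}.
\end{equation}

The first two results of this section do not use regularity.

\begin{proposition}\label{prop:key}
Let $1\le p<\infty$, and let $A\subset\Cf$ be a set on which $k_p<K<\infty$. Let $U\subset\Om$ and $V\subset Y$ be open sets with $A\subset U$, $f(A)\subset V$, and $\nu(V)<\infty$. Then for every $\delta>0$ there is a $\delta$-admissible function $\rho$ for $A$ that vanishes outside $U$ and satisfies
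\[
\int\rho^p\,d\mu\le C(C_d,p)\,K\,\nu(V).
\]
\end{proposition}
\begin{proof}
Note that $A\subset P_f$. For each $x\in A$ choose $r_x\le\delta$ such that
\[
B(x,6r_x)\subset U,\qquad l_f(x,r_x)\le1,\qquad B(f(x),l_f(x,r_x))\subset V,\qquad K_p(x,r_x)<K.
\]
Apply the $5r$-covering lemma in $Y$. We get countably many points $x_i\in A$, with $r_i:=r_{x_i}$ and $l_i:=l_f(x_i,r_i)$, such that the balls $B(f(x_i),l_i/5)$ are disjoint and the balls $B(f(x_i),l_i)$ cover $f(A)$. Write
\[
B_i:=B(x_i,r_i),\qquad A_i:=f^{-1}(B(f(x_i),l_i)),\qquad\Lambda_i:=\frac{L_f(x_i,r_i)}{r_i},\qquad\lambda_i:=\frac{l_i}{r_i}.
\]
The sets $A_i$ cover $A$, and $A_i\subset B_i$ by \eqref{eq:preimage}. Define
\[
G:=\Big(\sum_i\Lambda_i^{p-1}\lambda_i\chi_{B_i}\Big)^{1/p}.
\]
Then
\begin{equation}\label{eq:G}
\int G^p\,d\mu=\sum_iK_p(x_i,r_i)\,\nu(B(f(x_i),l_i/5))\le K\nu(V).
\end{equation}
Let $E_i:=\{y\in\frac12B_i\colon G(y)<\Lambda_i\}$. Call the index $i$ \emph{light} if $\mu(E_i)\ge\frac12\mu(\frac12B_i)$, and \emph{heavy} otherwise.

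\textbf{Light indices.} Since $\diam f(A_i)\le2l_i$, by \eqref{eq:cross} the function
\[
\rho_1:=2\sum_{i\text{ light}}\lambda_i\chi_{2B_i}
\]
is $\delta$-admissible for $\bigcup_{i\text{ light}}A_i$. On $\bigcup_iE_i$ we have $0<G<\infty$ and
\[
G^{p-1}\sum_i\lambda_i\chi_{E_i}\le\sum_i\Lambda_i^{p-1}\lambda_i\chi_{E_i}\le G^p.
\]
Thus $\sum_i\lambda_i\chi_{E_i}\le G$ everywhere, and Lemma \ref{lem:Bojarski} gives $\Vert\rho_1\Vert_{L^p}\le C\Vert G\Vert_{L^p}$.

\textbf{Heavy indices.} Here $G\ge\Lambda_i$ on at least half of $\frac12B_i$, and so
\[
\left(\frac{\diam f(B_i)}{r_i}\right)^p\mu(B_i)\le2^p\Lambda_i^p\mu(B_i)\le2^{p+1}C_d\int_{\frac12B_i}G^p\,d\mu.
\]
Apply Lemma \ref{lem:cover} with $m=1/2$ and $d\kappa=2^{p+1}C_dG^p\,d\mu$. We obtain a $\delta$-admissible function $\rho_2$ for $\bigcup_{i\text{ heavy}}B_i$ that vanishes outside $U$ and satisfies $\Vert\rho_2\Vert_{L^p}\le C\Vert G\Vert_{L^p}$.

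By \eqref{eq:G}, the function $\rho:=\rho_1+\rho_2$ has the required properties.
\end{proof}

\begin{theorem}\label{thm:pointwise}
Let $1<p<\infty$, and let $A\subset\Cf$ be a set on which $k_p<\infty$. Let $w\colon\Om\to(0,\infty)$ be a Borel function with $k_p\le w$ a.e.\ in $A$. Then $C(wJ_f)^{1/p}$ is a $p$-length gradient on $A$, where $C=C(C_d,p)$. If $\mu(A)=0$, then $A$ is $p$-negligible.
\end{theorem}
\begin{proof}
Suppose first that $k_p<K$ on $A$, and that $A$ lies in a Borel set $F\subset\Om$. We claim that $C(KJ_f)^{1/p}\chi_F$ is a $p$-length gradient on $A$.

For $j\in\N$, partition $F$ into countably many Borel sets $F_{j,i}$ of diameter at most $1/j$. Since $A\subset P_f$, we have $\nu(f(A\cap F_{j,i}))\le\nu_f(F_{j,i})$. By Proposition \ref{prop:key}, the outer regularity of $\nu$, and Lemma \ref{lem:limit}(2), there is a $p$-length gradient $g_{j,i}$ on $A\cap F_{j,i}$ that vanishes outside $F_{j,i}$ and satisfies $\int g_{j,i}^p\,d\mu\le CK\nu_f(F_{j,i})$. Then $g_j:=\sum_ig_{j,i}$ is a $p$-length gradient on $A$, and for every relatively closed set $T\subset\Om$,
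\[
\int_Tg_j^p\,d\mu\le CK\,\nu_f(\{x\in\Om\colon\dist(x,T)\le1/j\}).
\]
In particular, a subsequence of $(g_j)$ has a weak limit $g$ in $L^p(\Om)$. It vanishes a.e.\ outside $F$, and by Mazur--Fuglede it is a $p$-length gradient on $A$. By weak lower semicontinuity, $\int_Tg^p\,d\mu\le CK\nu_f(T)$ for relatively closed $T$. By inner regularity this extends to all Borel sets $T\subset\Om$. Thus $g^p\le CKJ_f\chi_F$ a.e., which proves the claim.

In general, take a $\mu$-null Borel set $N\subset\Om$ containing $A\cap\{k_p>w\}$; if $\mu(A)=0$, take $N\supset A$. By the claim with $F=N$, each of the sets $A\cap N\cap\{k_p<j\}$ is $p$-negligible, and hence so is $A\cap N$. For $i\in\Z$, apply the claim to $A\cap F_i$, where $F_i:=\{2^{i-1}\le w<2^i\}\setminus N$ and $K=2^i$. Summing over $i$ completes the proof.
\end{proof}

By \eqref{eq:K and H} with $p=Q$, this theorem deals with the continuity points where $h_f$ is finite. The generalized distortion number is needed only on the null set that remains. Treating null sets separately from the pointwise estimate is an idea of Williams \cite{Wi}.

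Let $1\le p\le Q$. We consider a finite Radon measure $\kappa\ge\mu$ on $\Om$ and a number $M>0$ such that, with $q:=\theta^2p^*$,
\begin{equation}\label{eq:kappa}
\text{either}\quad\Mx\kappa\in L^q(\Om),\qquad\text{or}\quad q=1\text{ and }M<1.
\end{equation}
The first alternative is automatic if $q<1$, and in particular if $p=1$, since then $q=\theta$. It also holds if $d\kappa=a\,d\mu$ with $a\in L^t(\Om)$ for some $t>1$, $t\ge q$.

\begin{theorem}\label{thm:length}
Let $1\le p\le Q$, and assume \eqref{eq:kappa}. Let $D\subset\Cf$ be a set of regular points on which $h_f^{\kappa,M}<\infty$. Let $h\colon\Om\to(0,\infty)$ be a Borel function with $h_f\le h$ a.e.\ in $D$. Then
\begin{equation}\label{eq:g}
g:=C_1(h^{Q-1}J_f)^{1/Q}
\end{equation}
is a $p$-length gradient on $D$, where $C_1=C_1(C_d,C_0,Q)$.
\end{theorem}
\begin{proof}
We have $D\subset P_f$, and \eqref{eq:K and H} gives $k_Q\le5^QC_0^2h_f^{Q-1}$ on $D$. By Theorem \ref{thm:pointwise}, $g$ is a $Q$-length gradient on $D\cap\{h_f<\infty\}$, and so also a $p$-length gradient there. It remains to show that the $\mu$-null set $N:=D\cap\{h_f=\infty\}$ is $p$-negligible. Note that
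\begin{equation}\label{eq:maximal}
\frac{\kappa(B(x,Mr))}{\mu(B(x,Mr))}\le\Mx\kappa\quad\text{everywhere in }B(x,Mr).
\end{equation}
If $p=Q$, then $\Mx\kappa\in L^\infty(\Om)$, and so $N$ is empty. Assume from now on that $p<Q$.

In the first case of \eqref{eq:kappa}, let $d\sigma:=(\Mx\kappa)^q\,d\mu$ on $\Om$ and $m:=\min\{M,1/2\}$. In the second case, let $\sigma:=\kappa$ and $m:=M$. Then $\sigma$ is finite, $m<1$, and $\sigma\ll\mu$ if $p=1$. Raise the second quantity in \eqref{eq:numbers} to the power $\theta p^*$, and use doubling and, in the first case, \eqref{eq:maximal}. This gives
\begin{equation}\label{eq:sigma}
\liminf_{r\to0}H_f(x,r)^{\theta p^*}\frac{\mu(B(x,r))}{\sigma(B(x,mr))}<\infty\qquad\text{for every }x\in N.
\end{equation}
On the other hand, \eqref{eq:K and H} raised to the power $p/(Q-p)$ reads
\begin{equation}\label{eq:tradeoff}
\left(\frac{L_f(x,r)}{r}\right)^pK_p(x,r)^{p/(Q-p)}\le C\,H_f(x,r)^{\theta p^*}.
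\end{equation}
For $x\in N$ define
\[
\Psi(x):=\liminf_{r\to0}\left(\frac{2L_f(x,r)}{r}\right)^p\frac{\mu(B(x,r))}{\sigma(B(x,mr))}.
\]
By \eqref{eq:sigma} and \eqref{eq:tradeoff}, we have $\Psi<\infty$ where $k_p>0$, and $\Psi=0$ where $k_p=\infty$. Let $t,\delta>0$, and let $U$ be open with $N\subset U\subset\Om$. By Lemma \ref{lem:cover}, applied with the measure $t\sigma$, the set $N\cap\{\Psi<t\}$ has a $\delta$-admissible function $\rho$ with
\begin{equation}\label{eq:small}
\int\rho^p\,d\mu\le Ct\,\sigma(U).
\end{equation}

\textbf{Case $p>1$.} Letting $t\to0$ in \eqref{eq:small} and using Lemma \ref{lem:limit}(1), we see that $N\cap\{k_p=\infty\}$ is $p$-negligible. The set $N\cap\{k_p<\infty\}$ is $p$-negligible by Theorem \ref{thm:pointwise}.

\textbf{Case $p=1$.} Now $\sigma(N)=0$, so $\sigma(U)$ can be made arbitrarily small in \eqref{eq:small}. Hence $N\cap\{\Psi<t\}$ is $1$-negligible for every $t\in\N$, and so is $N\cap\{k_1>0\}$. The set $N\cap\{k_1=0\}$ is $1$-negligible by Lemma \ref{lem:limit}(1) and Proposition \ref{prop:key}, in which $K$ can be taken arbitrarily small.
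\end{proof}

By H\"older's inequality, the function \eqref{eq:g} satisfies
\begin{equation}\label{eq:Holder}
\Vert g\Vert_{L^p(\Om)}\le C_1\Vert h\Vert_{L^{\theta p^*}(\Om)}^{\theta}\,\nu(f(\Om))^{1/Q},\qquad1\le p\le Q.
\end{equation}

\begin{theorem}\label{thm:Sobolev}
Let $1\le p\le Q$ and $M>0$, let $\kappa\ge\mu$ be a finite Radon measure on $\Om$, and let $E\subset\Om$ have $\sigma$-finite $\cH^p$-measure. Suppose that every $x\in\Om\setminus E$ is regular and satisfies $h_f^{\kappa,M}(x)<\infty$. Suppose also that $h_f\le h$ a.e.\ for a Borel function $h\colon\Om\to(0,\infty)$ in $L^{\theta p^*}(\Om)$. Assume one of the following:
\begin{enumerate}
\item[(i)] condition \eqref{eq:kappa} holds, and $f$ is continuous at $\cH^p$-a.e.\ point;
\item[(ii)] $d\kappa=a\,d\mu$ with $a\in L^{\theta p^*}(\Om)$, and if $p=1$, then $f$ is continuous at $\cH^1$-a.e.\ point of $E$.
\end{enumerate}
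Then $f\in N^{1,p}(\Om;Y)$, and the function \eqref{eq:g} is a $p$-weak upper gradient of $f$.
\end{theorem}
\begin{proof}
Condition \eqref{eq:kappa} holds in case (ii) as well, because either $p=1$, or $\theta p^*>1$ and $\theta p^*\ge q$.

We claim that $\Om\setminus\Cf$ has $\sigma$-finite $\cH^p$-measure, and measure zero if $p=1$. Only case (ii) needs proof. If $p=Q$, then $a$ is essentially bounded, so $h_f<\infty$ outside $E$. At a point outside $E\cup S_f$ we have $l_f(x,r)\to0$, and therefore $L_f(x,r)\to0$. The set $S_f\setminus E$ consists of countably many regular points, each of which has finite $\cH^Q$-measure. This proves the claim for $p=Q$.

If $p<Q$, we use the identity
\begin{equation}\label{eq:identity}
L_f(x,r)^p=\big(r^pH_f(x,r)^{p^*}\big)^{1-p/Q}\big(r^{p-Q}l_f(x,r)^Q\big)^{p/Q}.
\end{equation}
Let $d\tau:=a^{\theta p^*}\,d\mu$. Since $\theta p^*\ge1$, Jensen's inequality shows that for each $x\in\Om\setminus E$ there are a number $c_x<\infty$ and a sequence of radii $r\to0$ along which
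\[
H_f(x,r)^{p^*}\le c_x\left(\fint_{B(x,Mr)}a\,d\mu\right)^{\theta p^*}\le c_x\frac{\tau(B(x,Mr))}{\mu(B(x,Mr))}.
\]
If $\Theta_\tau^p(x)=0$ and $\Theta_f^p(x)<\infty$, then \eqref{eq:identity} gives $L_f(x,r)\to0$ along this sequence, and so $x\in\Cf$. By Lemma \ref{lem:density} this applies to $\cH^p$-a.e.\ $x\in\Om\setminus E$, and the claim follows.

By the claim and Lemma \ref{lem:exceptional}, $f$ is continuous $\mu$-a.e., hence measurable, and $p$-a.e.\ curve lies in $\Cf$. By the same lemma, $E\cap\Cf$ is $p$-negligible. By Theorem \ref{thm:length}, $g$ is a $p$-length gradient on $\Cf\setminus E$. Lemma \ref{lem:curve} now shows that $g$ is a $p$-weak upper gradient of $f$, and $g\in L^p(\Om)$ by \eqref{eq:Holder}.
\end{proof}

In the BV case the mapping may also jump on the exceptional set, provided that the jumps are integrable.

\begin{theorem}\label{thm:BV}
Let $0<m<1$ and $M>0$, and let $\kappa\ge\mu$ be a finite Radon measure on $\Om$. Suppose that $\Om=A\cup D\cup E$, where $\lip_f^{\kappa,m}\le1$ on $A$, the set $D$ consists of regular points at which $h_f^{\kappa,M}\le1$, and $E$ is a Borel set of $\sigma$-finite $\cH^1$-measure. If
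\[
T:=\kappa(\Om)+\nu(f(\Om))+\int_E\omega_f\,d\cH^1<\infty,
\]
then $f\in\BV(\Om;Y)$ and $\Vert Df\Vert(\Om)\le CT$.
\end{theorem}
\begin{proof}
We begin with the jumps. We have $\omega_f(x)\le2L_f(x,r)$ for all $r>0$. On $A$ this gives $\omega_f\le C\Theta_\kappa^1$. On $D$, the identity \eqref{eq:identity} with $p=1$ and Young's inequality give
\[
L_f(x,r)\le rH_f(x,r)^{1/\theta}+r^{1-Q}l_f(x,r)^Q.
\]
Hence $\omega_f\le C(\Theta_\kappa^1+\Theta_f^1)$ on $A\cup D$. For the Borel sets $F_k:=\{2^k\le\omega_f<2^{k+1}\}$, $k\in\Z$, Lemma \ref{lem:density} yields $2^k\cH^1(F_k\setminus E)\le C(\kappa(F_k)+\nu_f(F_k))$. Therefore
\[
\sum_k2^k\cH^1(F_k)\le CT.
\]
In particular, $f$ is continuous $\mu$-a.e., and thus measurable.

For $j\in\N$, cover each $F_k$ by balls $B_{k,i}$ of radii $r_{k,i}\le1/j$, in such a way that the function
\[
\rho_j':=\sum_{k,i}\frac{2^{k+1}}{r_{k,i}}\chi_{2B_{k,i}}
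\]
has integral at most $CT$. Given finitely many distinct points of $\gamma\setminus\Cf$, no ball $B_{k,i}$ contains two of them when $j$ is large. So by \eqref{eq:cross},
\[
\sum_{x\in\gamma}\omega_f(x)\le\liminf_{j\to\infty}\int_\gamma\rho_j'\,ds\qquad\text{for every curve }\gamma.
\]

We turn to the continuity points. Lemma \ref{lem:cover}, applied with $p=1$ and the measure $C\kappa$, gives $1/j$-admissible functions $\rho_j$ for $A$ with $\int\rho_j\,d\mu\le C\kappa(\Om)$. Let $a\ge1$ be a finite Borel density of the absolutely continuous part of $\kappa$. Then $h_f\le h:=a^\theta$ a.e.\ in $D$, and $\Vert h\Vert_{L^1(\Om)}\le\kappa(\Om)$. By Theorem \ref{thm:length} and \eqref{eq:Holder}, there is a $1$-length gradient $g$ on $D\cap\Cf$ with $\int g\,d\mu\le CT$. The set $E\cap\Cf$ is $1$-negligible by Lemma \ref{lem:exceptional}.

Put $g_j:=\rho_j+\rho_j'+g$. By Lemma \ref{lem:curve},
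\[
d_Y(f(\gamma(0)),f(\gamma(\ell_\gamma)))\le\liminf_{j\to\infty}\int_\gamma g_j\,ds
\]
for $1$-a.e.\ curve, and hence for all subcurves of $1$-a.e.\ curve. Since $\AM\le\Mod_1$ and $\int_\Om g_j\,d\mu\le CT$, the theorem follows.
\end{proof}

\section{Corollaries and examples}

We first deduce the results of the Introduction. In Ahlfors regular spaces every point is regular, for a suitable $C_0$. Restricting $f$ to a ball $\Om$ can only increase $l_f$, and it leaves $L_f(x,r)$ unchanged for small $r$. The hypotheses thus pass to $\Om$. We choose $\Om$, around a given point, so small that $f$ is bounded on it and the relevant measures and norms are finite.

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Part (1) follows from Theorem \ref{thm:BV} with $m=M$, where $E$ is an $\cH^1$-null Borel set containing the exceptional points. Part (2) follows from case (ii) of Theorem \ref{thm:Sobolev}. In part (3), condition \eqref{eq:kappa} holds in each of the cases $q<1$, $q=1$, and $q>1$. By Lebesgue's differentiation theorem, $h_f\le a^\theta$ a.e., and $a^\theta\in L^{\theta p^*}(\Om)$. So case (i) of Theorem \ref{thm:Sobolev} applies.
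\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
We may assume that $h$ is a finite nonnegative Borel function. Apply case (i) of Theorem \ref{thm:Sobolev} with $\kappa=\mu$ and with $h+\eps$ in place of $h$. This gives $f\in N^{1,p}_{\loc}(X;Y)$ and $g_f^Q\le C_1^Q(h+\eps)^{Q-1}J_f$ a.e. Let $\eps\to0$.
\end{proof}

\begin{remark}\label{rem:M}
The proof shows that any $M>0$ is allowed for the distortion number in Theorem \ref{thm:intro}(1), in part (2), and in part (3) unless $\theta^2p^*=1$. At this one exponent we do not know whether $h_f^{a,M}$ can be used with $M\ge1$, although $H_f^{a,M}$ can, by Lemma \ref{lem:compare}. We also do not decide the case $M=1$ for $\lip_f^{\kappa,M}$. When $\theta^2p^*\le1$, that is, when $p\le Q^2/(Q^2-Q+1)$, the proof of (3) works with any Radon measure $\kappa\ge\mu$ in place of $a$.
\end{remark}

The modulus inequality of \cite[Theorem 1.1]{LZ2} has a constant of order $H^Q$. In Ahlfors regular spaces we obtain the order $H^{Q-1}$, which is attained by the linear map $\operatorname{diag}(H,1,\dots,1)$.

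\begin{corollary}
Let $f\colon X\to Y$ be a homeomorphism between Ahlfors $Q$-regular spaces, with $h_f<\infty$ outside a countable set and $h_f\le H$ a.e. Then $\Mod_Q(\Gamma)\le CH^{Q-1}\Mod_Q(f(\Gamma))$ for every curve family $\Gamma$ in $X$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:classical}, $f\in N^{1,Q}_{\loc}(X;Y)$. Hence for $Q$-a.e.\ curve, $f\circ\gamma$ is absolutely continuous with speed at most $g_f\circ\gamma$; see \cite[Section 6.3]{HKST}. If $\rho$ is a test function for $\Mod_Q(f(\Gamma))$, it follows from \eqref{eq:pointwise} that
\[
\Mod_Q(\Gamma)\le\int_X(\rho\circ f)^Qg_f^Q\,d\mu\le CH^{Q-1}\int_Y\rho^Q\,d\nu.\qedhere
\]
\end{proof}

From now on $Q=n\ge2$, and Euclidean sets carry the Lebesgue measure. If one only asks for membership in the classical Sobolev space, continuity is not needed for the smaller exponent.

\begin{corollary}\label{cor:Euclid}
Let $1\le p\le n$ and $M>0$. Let $W\subset\R^n$ be open, and let $f\colon W\to\R^n$ be locally bounded. If $1\le a\in L_{\loc}^{\max\{1,\theta^2p^*\}}(W)$ and $h_f^{a,M}\le1$ holds $\mathcal H^{n-1}$-a.e., then $f\in W^{1,p}_{\loc}(W;\R^n)$.
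\end{corollary}
\begin{proof}
Apply case (ii) of Theorem \ref{thm:Sobolev} locally, with the exponent $1$ and $h=a^\theta$. Then $f\in N^{1,1}_{\loc}\subset W^{1,1}_{\loc}$, and the partial derivatives of $f$ are bounded a.e.\ by the function \eqref{eq:g}; see \cite[Appendix A]{BB}. This function is in $L^p_{\loc}$ by \eqref{eq:Holder}.
\end{proof}

The question in \cite[Section 5]{La} arose from a planar example with $a\in L^1$, for which the results of that paper give $W^{1,1}$. Corollary \ref{cor:Euclid} gives $W^{1,4/3}_{\loc}$. The next example shows that $4/3$ is the largest exponent that this hypothesis implies.

\begin{example}\label{ex:radial}
Let $1\le p<n$. We construct a homeomorphism $f$ of $\R^n$ onto a ball which is a diffeomorphism away from the origin, has $H_f\in L^t_{\loc}$ for every $0<t<\theta p^*$, and is not in $W^{1,p}_{\loc}$.

Fix a smooth $\eta\ge0$ with compact support in $(0,1)$ and integral $1$. Given numbers $0<\tau_k\le1$, $k\ge1$, let $\eta_k(r):=2^k\tau_k^{-1}\eta((2^kr-1)/\tau_k)$. This function has integral $1$ and is supported in $I_k:=(2^{-k},2^{-k}(1+\tau_k))$. The shell $\Sigma_k:=\{x\colon|x|\in I_k\}$ has measure comparable to $2^{-kn}\tau_k$. Define $u$ by $u(0)=0$ and
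\[
u'(r)=\frac{1}{r(1+\log^2r)}+\sum_kk^{-2}\eta_k(r).
\]
On $[2^{-k},2^{1-k}]$ the function $u$ is comparable to $1/k$. There $1/(Ck)\le ru'/u\le C/\tau_k$, and $ru'/u\le C$ outside $I_k$.

Suppose $p>1$. Let $f(r\xi):=u(r)\xi$ for $|\xi|=1$, and choose $\tau_k^{p-1}=k^{-2p}2^{-k(n-p)}$. The singular values of $Df$ are $u'$ and $u/r$, so
\[
\int_{B(0,1)}H_f^t\,dx\le C_t\sum_kk^t2^{-kn}(1+\tau_k^{1-t}).
\]
This is finite if $(t-1)(n-p)<n(p-1)$, that is, if $t<\theta p^*$. By Jensen's inequality,
\[
\int_{\Sigma_k}|Df|^p\,dx\ge C^{-1}2^{-k(n-1)}k^{-2p}(2^{-k}\tau_k)^{1-p}=C^{-1}
\]
for every $k$. Hence $f\notin W^{1,p}_{\loc}$.

Suppose $p=1$. Take $\tau_k=2^{-k^2}$ and $f(r\xi):=u(r)O_{\varphi(r)}\xi$, where $O_\varphi$ is the rotation by the angle $\varphi$ in the first two coordinates and $\varphi'=\sum_kk2^{k(n-1)}\eta_k$. In orthonormal polar frames, $Df$ is the previous diagonal matrix multiplied by a shear. The shear is trivial outside the shells, and in $\Sigma_k$ its size is at most $u\varphi'/u'\le Ck^22^{k(n-1)}$. Thus $H_f\le C^k/\tau_k$ in $\Sigma_k$, and $H_f\in L^t_{\loc}$ for all $t<1=\theta1^*$. On the other hand, $|\partial_rf|\ge u\varphi'|(\xi_1,\xi_2)|$, and so $\int_{\Sigma_k}|Df|\,dx\ge C^{-1}$ for every $k$.

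It follows that the exponent for $h_f$ in Theorems \ref{thm:intro}(2) and \ref{thm:classical} cannot be lowered. If $\theta^2p^*>1$, put $a:=H_f^{1/\theta}$ away from the origin. This function is continuous there and belongs to $L^t_{\loc}(\R^n)$ for all $t<\theta^2p^*$. Moreover, $H_f^{a,M}=1$ away from the origin, for every $M$. So the exponent in Theorem \ref{thm:intro}(3) and Corollary \ref{cor:Euclid} cannot be lowered either. Letting $p\uparrow n$, we see that no finite exponent suffices when $p=n$.
\end{example}

\begin{example}\label{ex:jump}
Let $1<p\le n$ and $1\le t<\theta p^*$. We show that $a\in L^t$ is not enough in Theorem \ref{thm:intro}(2), even if $f$ is injective, $H_f^{a,M}\le1$ everywhere, and $H_f=1$ a.e. Choose
\[
n-p<\alpha<\beta<n\qquad\text{with}\qquad t<\theta\beta(n-\alpha)/\alpha.
\]
This is possible because the last expression tends to $\theta p^*$ as $\alpha\to n-p$ and $\beta\to n$. Let $F_\alpha\subset[0,1]^n$ be the self-similar Cantor set generated by the $2^n$ corner cubes of side $2^{-n/\alpha}$. It has dimension $\alpha$, and for $r\le1$ its $r$-neighborhood has measure at most $Cr^{n-\alpha}$. (In this example the constants also depend on $\alpha$ and $\beta$.) The natural bijection $\psi\colon F_\alpha\to F_\beta$ satisfies $|\psi(x)-\psi(y)|\ge C^{-1}|x-y|^{\alpha/\beta}$.

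On $X:=(-1,2)^n$, let $f:=\psi+3e_1$ in $F_\alpha$ and $f(x):=x$ elsewhere. Then $H_f=1$ outside $F_\alpha$, and $H_f(x,r)\le Cr^{-\alpha/\beta}$ for $x\in F_\alpha$ and small $r$. Outside the null set $F_\alpha$, define
\[
a:=1+C'\dist(\cdot,F_\alpha)^{-\alpha/(\beta\theta)}.
\]
Then $a\in L^t(X)$, and $H_f^{a,M}\le1$ everywhere if $C'$ is large.

Two Newton-Sobolev functions that agree a.e.\ agree outside a set of zero $p$-capacity \cite[Proposition 1.59]{BB}, and such a set has dimension at most $n-p$ \cite[Chapter 2]{HKM}. Since $f$ agrees with the identity a.e., but at no point of $F_\alpha$, we have $f\notin N^{1,p}_{\loc}(X;\R^n)$.

In general spaces the failure is not merely a matter of the representative. Glue two copies of $X$ along $F_\alpha$, which gives an Ahlfors $n$-regular space. On the new copy of $X\setminus F_\alpha$, put $f(x):=x-4e_1$ and use the same $a$. The estimates above remain true. A representative of $f$ in $N^{1,p}_{\loc}$ would equal both $x$ and $x-4e_1$ on $F_\alpha$, outside a set of zero capacity. So there is none.
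\end{example}

\begin{example}\label{ex:M}
Let $M>1$. We construct a homeomorphism $f\colon\R^n\to\R^n$ and a Radon measure $\kappa\ge\mathcal L^n$ such that $\lip_f^{\kappa,M}\le1$ everywhere but $f\notin\BV_{\loc}$.

Fix $1<M_1<M_2<M$ and $0<\lambda<\min\{1/2,1-1/M_1\}$. Given a compact interval $I$ with midpoint $z$ and an integer $N\ge2$, put $z_j:=z+\lambda^j|I|/4$ and $r_j:=(z_j-z)/M_1$ for $1\le j\le N$. The interval $[z_j-r_j,z_j+r_j]$ lies in the interior of $I$ and contains no other $z_i$. Hence we can choose small disjoint compact intervals $I_j$ centered at $z_j$, the children of $I$, such that for every $t\in I_j$
\begin{equation}\label{eq:children}
[t-r_j,t+r_j]\subset I\setminus\bigcup_{i\ne j}I_i\qquad\text{and}\qquad|t-z|<M_2r_j.
\end{equation}

Let $\Phi\colon[0,1]\to\R$ be continuous and of infinite variation. Start from $[0,1]$, and give each interval of generation $k-1$ exactly $N_k$ children. Write $P_0:=1$ and $P_k:=N_1\cdots N_k$. We choose $N_k$ so large that $\Phi$ oscillates by at most $\eps_k:=2^{-k}/P_{k-1}$ on intervals of length $1/P_k$. The resulting Cantor set carries a probability measure that gives mass $1/P_k$ to each interval of generation $k$. Let $c$ be its distribution function. Then $v:=\Phi\circ c$ is continuous, has infinite variation, and is locally constant off the Cantor set.

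Let $\sigma$ be the measure obtained by placing, for every $k\ge1$, a mass $\eps_k$ at the midpoint of each interval of generation $k-1$. Its total mass is $1$. By \eqref{eq:children}, every point $t$ of the Cantor set has arbitrarily small radii $r$ with $L_v(t,r)\le\sigma(B(t,M_2r))$. At the other points this is trivially true. Define
\[
f(x):=x+v(x_1)e_2,\qquad\kappa:=C'(\mathcal L^n+\sigma\times\mathcal L^{n-1}).
\]
We have $L_f(x,r)\le r+L_v(x_1,r)$, and $B(x,Mr)$ contains the product of $B(x_1,M_2r)$ with an $(n-1)$-dimensional ball of radius $(M-M_2)r$. So $\lip_f^{\kappa,M}\le1$ everywhere if $C'$ is large. But $f$ is continuous and has infinite variation on every segment $[0,1]\times\{x'\}$, and thus $f\notin\BV_{\loc}(\R^n;\R^n)$.
\end{example}

\end{document}
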